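\documentclass[12pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\MH}{\mathfrak M_H(G)}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Ak}{Ak}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
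\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\twh}{\tw_{\hat\rho}}
\newcommand{\detr}{{\det}_\rho}

\begin{document}
\title{Characteristic elements of Iwasawa modules\\ outside the category $\MH$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The algebraic side of a main conjecture attaches to a torsion Iwasawa module an element whose values give the Euler characteristics of the twists of the module. For non-commutative Galois groups such an element was constructed by Coates, Fukaya, Kato, Sujatha and Venjakob \cite{CFKSV}, following Venjakob \cite{Ve}, under a restrictive hypothesis on the module. In this paper we remove that hypothesis, and determine the groups for which the other features of their theory survive its removal.

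Let $G$ be a compact $p$-adic Lie group without elements of order $p$, with Lie algebra $\fg$ and Iwasawa algebra $\La(G)$. Suppose that $H$ is a closed normal subgroup with $\Ga=G/H\simeq\Zp$. The category $\MH$ consists of the finitely generated $\La(G)$-modules which, modulo $p$-power torsion, are finitely generated over $\La(H)$. These are the torsion modules for an Ore set $S^*$. Theorem 3.6 of \cite{CFKSV} asserts that the characteristic element $\xi_M\in K_1(\La(G)_{S^*})$ of a module $M$ in $\MH$ satisfies
\begin{equation}\label{main}
\xi_M(\rho)\ne0,\infty,\qquad \chi(G,\twh(M))=|\xi_M(\rho)|_p^{-m_\rho}
\end{equation}
for every representation $\rho$ at which the Euler characteristic is finite (the notation is recalled below). Such $\rho$ always exist \cite[Lemma 4.7]{CFKSV}; see \cite{JOZ} for a refinement.

Less is known outside $\MH$. Fukaya and Kato \cite[\S1.3]{FK} define characteristic elements in a substitute for $K_1$, given by generators and relations, which they identify with $K_1$ of a ring when an Ore set is available. Ardakov \cite{Ar} proved that the complement of the kernel of $\La(G)\to\La(\Ga)$ is an Ore set exactly when $H$ is finite-by-nilpotent. Wadsley \cite{Wa} used this to show that, for finite-by-nilpotent $G$, the Euler characteristic of a pseudo-null module is $1$ whenever it is finite. He asked for the maximal Ore subset of the above complement in general, with a view to weakening the conjecture that dual Selmer groups lie in $\MH$. Finally, \cite[\S4]{CFKSV} contains a torsion module for $GL_3(\Zp)$ none of whose twists has finite Euler characteristic.

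We shall invert matrices instead of elements. To each set $\cR$ of irreducible representations of $G$ we attach in \S2 a ring $\La(G)_\cR$, and prove that a projective resolution of $M$ becomes acyclic over it precisely when the Akashi series of $\twh(M)$ is defined for all $\rho$ in $\cR$. The difficulty is to find one homotopy which works at all these $\rho$, which may be uncountable in number. Our main result (Theorem \ref{t:main}) follows in \S3. \emph{Every finitely generated module $M$ with class zero in $K_0(\La(G))$ has a characteristic element, a quotient of two square matrices over $\La(G)$, for which \eqref{main} holds at every semisimple $\rho$ with finite Euler characteristic.} When $G$ is pro-$p$, the condition on the class says only that $M$ is torsion. If all twisted Akashi series of $M$ are defined, the class is automatically zero and $\rho$ need not be semisimple. These modules form a category which contains $\MH$, strictly if $H$ is infinite, and which has its own localisation sequence (Theorem \ref{t:seq}).

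In \S\S4--6 we prove three classification theorems.
\begin{enumerate}
\item[(a)] The elements of $\La(G)$ all of whose twisted determinants in $\La_O(\Ga)$ are non-zero form an Ore set \emph{if and only if $\fg$ is solvable}. It is then the largest Ore set admitting all the evaluation maps of \cite{CFKSV}, and our ring is the localisation at it (Theorem \ref{t:ore}). For solvable $\fg$ this answers the form of Wadsley's question in which all twists are taken into account.
\item[(b)] Every torsion module has a twist with finite Euler characteristic \emph{if and only if $\fg$ is split solvable} (Theorem \ref{t:twist}). In particular this fails already for $GL_2$.
\item[(c)] The whole theory, namely \eqref{main} together with the existence of such twists, holds for all torsion modules with $\xi_M$ in $K_1$ of the total ring of fractions \emph{if and only if $G$ is finite-by-nilpotent} (Theorem \ref{t:nil}).
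\end{enumerate}
The positive half of (c) is close to the results of \cite{Wa}. Formula \eqref{main} by itself is also shown to be impossible over the total ring of fractions whenever $\fg$ is not solvable. We do not decide whether it can hold by itself when $\fg$ is solvable but not split. In \S7 we deduce that the $GL_2$ main conjecture can be formulated under Mazur's conjecture alone. We prove nothing about the existence of the $p$-adic $L$-function.

\medskip
\noindent{\it Notation.} The prime $p$ is arbitrary, and we often write $\La$ for $\La(G)$. Modules are finitely generated left modules unless the contrary is stated, and matrices act on the right of row vectors. We write $Q(G)$ for the total ring of fractions of $\La$, which is semisimple Artinian. A module $M$ is \emph{torsion} if $Q(G)\otimes_\La M=0$, or equivalently if it has rank zero over the Iwasawa algebra of a uniform open subgroup. For uniform groups we refer to \cite{DDMS}. If all $H_i(G,M)$ are finite, we say that $\chi(G,M)=\prod_i\sharp H_i(G,M)^{(-1)^i}$ is finite.

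A \emph{representation} is a continuous homomorphism $\rho:G\to GL_n(O)$, where $O$ is the ring of integers of a finite extension $L$ of $\Qp$ in $\bar\Q_p$, which we enlarge when necessary. Put $m_\rho=[L:\Qp]$ and $|p|_p=1/p$. The words irreducible, semisimple and constituent refer to $\bar\Q_p$, and $\rho$ is \emph{Artin} if its image is finite. We write $\hat\rho$ for the contragredient, and $\tw_\rho(M)$ for $M\otimes_{\Zp}O^n$ with the diagonal action. Thus
\begin{equation}\label{tor}
H_i(G,\twh(M))=\Tor_i^\La(O^n,M),
\end{equation}
where $\La$ acts on row vectors through $\rho$. Twisting is exact and takes free modules to free modules, so it preserves torsion modules. If $K$ is a closed subgroup of $G$, then $\La(G)$ is flat over $\La(K)$ on both sides. Hence induction from $K$ preserves torsion modules, and by Shapiro's lemma it preserves homology.

\section{The canonical localisation.}

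In \S\S2--4 we fix $H$ with $\Ga=G/H\simeq\Zp$, identify $\La_O(\Ga)$ with $O[[T]]$, and write $Q_O(\Ga)$ for its field of fractions. In the present section $G$ may have elements of order $p$. As in \cite[\S3]{CFKSV}, a representation $\rho$ defines a ring homomorphism
\[
\Phi_\rho:\La\to M_n(\La_O(\Ga)),\qquad g\mapsto\rho(g)\bar g,
\]
where $\bar g$ is the image of $g$ in $\Ga$. Let $V_\rho$ be the space of row vectors $Q_O(\Ga)^n$, viewed as a right $\La$-module through $\Phi_\rho$. For a square matrix $A$ over $\La$ put $\detr A=\det\Phi_\rho(A)$. This is the product of the corresponding determinants for the constituents of $\rho$. Multiplying $\rho$ by a character of $\Ga$ changes $\Phi_\rho$ only by an automorphism of $\La_O(\Ga)$.

\bigskip
{\bf Definition.} Let $\cR$ be a non-empty set of isomorphism classes of irreducible representations. Let $\Sigma(\cR)$ be the set of square matrices $A$ over $\La$ with $\detr A\ne0$ for all $\rho$ in $\cR$. We write $\La\to\La_\cR$ for the universal ring homomorphism which makes all these matrices invertible.
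\bigskip

This is a universal localisation in the sense of Cohn; see \cite[Chap.~4]{Sc}. If all constituents of $\rho$ lie in $\cR$, then $\Phi_\rho$ extends to a homomorphism $\La_\cR\to M_n(Q_O(\Ga))$.

\begin{thm}\label{t:acyc}
Let $(P,d)$ be a bounded complex of finitely generated projective $\La$-modules. The following are equivalent.
\begin{enumerate}
\item[{\rm(i)}] $V_\rho\otimes_\La P$ is acyclic for all $\rho$ in $\cR$.
\item[{\rm(ii)}] There is a $\La$-linear map $h:P\to P$ of degree $1$ such that $dh+hd$ becomes invertible over $\La_\cR$.
\item[{\rm(iii)}] $\La_\cR\otimes_\La P$ is acyclic.
\end{enumerate}
\end{thm}

The proof needs two lemmas about a single representation, and a proposition which passes from one representation to all of them. Put $\fr=[\fg,\operatorname{rad}\fg]$. This ideal acts by nilpotent operators in every finite dimensional representation of $\fg$, and $\fg/\fr$ is reductive \cite[Chap.~I, \S\S5.3, 6.4]{Bo}. The common kernel of $d\rho(\fr)$ is therefore non-zero, and it is stable under $G$. Hence
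\begin{equation}\label{rad}
d\rho(\fr)=0\quad\text{for every irreducible }\rho .
\end{equation}

\begin{lem}\label{l:z}
There is an element $z$ of $G$, not in $H$, with the following property. For each irreducible $\rho$ there are an integer $k\ge0$ and a character $\eta$ of $\Ga$ such that $(\rho\eta)(z^{p^k})=1$.
\end{lem}

\begin{proof}
The linear form $\fg\to\operatorname{Lie}\Ga$ is $G$-invariant and non-zero, and it kills $[\fg,\fg]$. So it is non-zero on the centre of $\fg/\fr$, on which $G$ acts through a finite quotient. By averaging we find $x\in\fg$, outside $\operatorname{Lie}H$, whose class modulo $\fr$ is fixed by $G$. Scale $x$ so that $z=\exp x$ is defined. If $\rho$ is irreducible, $d\rho(x)$ commutes with $\rho(G)$ by \eqref{rad}, and so is scalar. Thus for large $k$ the matrix $\rho(z^{p^k})=\exp(p^kd\rho(x))$ is a scalar $c\equiv1\bmod p$. As $z$ has non-trivial image in $\Ga$, there is a character $\eta$ of $\Ga$ with $\eta(z^{p^k})=c^{-1}$.
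\end{proof}

\begin{lem}\label{l:B}
Let $\rho$ be irreducible. Then $\Phi_\rho(\La)$ has a subring $Z$ of scalar matrices such that the ring $B_\rho$, obtained from $\Phi_\rho(\La)$ by inverting the non-zero elements of $Z$, is simple Artinian. The right $B_\rho$-module $V_\rho$ is faithfully flat.
\end{lem}

\begin{proof}
By Lemma \ref{l:z} we may assume that $\rho(z^{p^k})=1$. Take $Z=\Zp[[t]]$, where $t=\bar z^{p^k}-1$. Since $\La_O(\Ga)$ is finite over $Z$, the algebra $B_\rho$ has finite dimension over the field of fractions of $Z$. By Burnside's theorem it spans $M_n(Q_O(\Ga))$ over $Q_O(\Ga)$. So does each of its non-zero ideals, and hence the product of two such ideals is non-zero. Thus $B_\rho$ is prime and Artinian, so simple. Any non-zero module over such a ring is faithfully flat.
\end{proof}

By a \emph{polynomial} in $x=(x_1,\dots,x_s)$ we mean a finite sum of products, in any order, of the $x_i$ and of elements of $\La$. The next proof combines Kronecker's substitution with Baire's theorem.

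\begin{prop}\label{p:gen}
Let $\Delta(x)$ be a square matrix of polynomials. There is a dense set of $a\in\La^s$ with the following property: for every irreducible $\rho$ such that $\detr\Delta(a')\ne0$ for some $a'\in\La^s$, we have $\detr\Delta(a)\ne0$.
\end{prop}

\begin{proof}
Fix $k$, $n$, $O$ and a representation $\bar\rho$ of $G$ of degree $n$ over the residue field of $O$. Let $X$ be the set of all lifts $\rho:G\to GL_n(O)$ of $\bar\rho$ with $\rho(z^{p^k})=1$. There are countably many such sets $X$, and by Lemma \ref{l:z} it suffices to treat the representations which lie in one of them.

As $G$ is topologically finitely generated, $\bar\rho$ has a universal lift $G\to GL_n(R)$, where $R$ is a complete Noetherian local $O$-algebra \cite[Prop.~1.3.1]{Boe}. We regard the points of $X$ as homomorphisms $R\to O$, which makes $X$ a compact metrisable space. The universal lift gives $\Phi:\La\to M_n(R[[T]])$. The series $D(a)=\det\Phi(\Delta(a))\in R[[T]]$ depends continuously on $a$, and $\rho(D(a))=\detr\Delta(a)$. Put
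\begin{align*}
X^\circ&=\{\rho\in X:\rho(D(a))\ne0\text{ for some }a\in\La^s\},\\
W_X&=\{a\in\La^s:\rho(D(a))\ne0\text{ for all }\rho\in X^\circ\}.
\end{align*}
The set $X^\circ$ is open in $X$, so it is a countable union of compact sets $Y$. For each $Y$, the pairs $(a,\rho)\in\La^s\times Y$ with $\rho(D(a))=0$ form a compact set, whose projection to $\La^s$ is closed. Hence $W_X$ is a countable intersection of open sets. By Baire's theorem it remains to prove that each $W_X$ is dense.

Take any $a_0\in\La^s$. Since $R$ is Noetherian, there are $a_1,\dots,a_r\in\La^s$ such that the coefficients of the $D(a_j)$ generate the same ideal as the coefficients of all the $D(a)$. Apply $\Phi$ to the coefficients of $\Delta$, and replace $x$ by $\Phi(a_0)+\sum_jy_j\Phi(a_j-a_0)$, where $y_1,\dots,y_r$ are central indeterminates. The determinant of the resulting matrix is a polynomial
\[
\sum_\alpha c_\alpha y^\alpha,\qquad c_\alpha\in R[[T]],
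\]
of degree less than $q$, say, in each $y_j$. Its value at the $j$-th unit vector is $D(a_j)$. So for each $\rho\in X^\circ$ some $\rho(c_\alpha)$ is non-zero. Choose $N\ge1$ so that, for each $\alpha$, the ideal generated by all coefficients of $c_\alpha$ is generated by the first $N$ of them. Then every non-zero $\rho(c_\alpha)$ has order less than $N$ in $T$. For $\nu\ge0$ put
\[
a=a_0+p^\nu\sum_{j=1}^r(z^{p^k}-1)^{Nq^{j-1}}(a_j-a_0).
\]
For $\rho\in X$, the matrix $\Phi_\rho(z^{p^k}-1)$ is the scalar $t=\bar z^{p^k}-1$, which has order exactly $1$ in $T$. Therefore
\[
\rho(D(a))=\sum_\alpha p^{\nu|\alpha|}\rho(c_\alpha)\,t^{N(\alpha_1+\alpha_2q+\dots+\alpha_rq^{r-1})},
\]
and the non-zero terms of this sum have distinct orders in $T$. Thus $a\in W_X$. Finally, $a$ tends to $a_0$ as $\nu$ tends to infinity.
\end{proof}

We now prove Theorem \ref{t:acyc}. Assume (i), and write $P_i=\La^{r_i}e_i$ with $e_i$ an idempotent matrix. The maps $h$ of degree $1$ are given by the matrices $e_ix_ie_{i+1}$, with $x_i$ arbitrary. Let $\Delta(x)$ be the block diagonal matrix whose $i$-th block is the sum of $1-e_i$ and the matrix of $dh+hd$ on $P_i$. Take $\rho$ in $\cR$. By Lemma \ref{l:B} the complex $B_\rho\otimes_\La P$ is acyclic, hence contractible. After multiplication by a non-zero element $b$ of $Z$, a contraction lifts to a map $h$ over $\La$. For this $h$, the map $dh+hd$ induces multiplication by $b$ on $B_\rho\otimes_\La P$, and so $\detr\Delta\ne0$. Proposition \ref{p:gen} now provides one $h$ for which $\Delta$ lies in $\Sigma(\cR)$. This proves (ii).

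If (ii) holds, then $h(dh+hd)^{-1}$ is a contraction of $\La_\cR\otimes_\La P$, because $dh+hd$ commutes with $d$. This gives (iii). Finally (iii) implies (i), since a bounded acyclic complex of projective modules is contractible, and $V_\rho$ is a $\La_\cR$-module. \qed

\section{Characteristic elements and their values.}

From now on $G$ has no element of order $p$, so that $\La$ has finite global dimension. If $P$ is a finite projective resolution of $M$, we put $P_\rho=\La_O(\Ga)^n\otimes_\La P$, the tensor product being formed with $\Phi_\rho$. Then
\begin{equation}\label{hom}
H_i(P_\rho)=H_i(H,\twh(M)),\qquad H_i(P_\rho/TP_\rho)=H_i(G,\twh(M));
\end{equation}
see \eqref{tor} and the proof of \cite[Lemma 3.7]{CFKSV}. When all $H_i(P_\rho)$ are $\La_O(\Ga)$-torsion, the alternating product of their characteristic power series is the Akashi series $\Ak_O(\twh(M))$ of \cite{CSS}.

\bigskip
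{\bf Definition.} Let $\cR(M)$ be the set of irreducible $\rho$ such that all the groups $H_i(H,\twh(M))$ are $\La_O(\Ga)$-torsion. Let $\fN_\cR$ be the exact category of all $M$ with $\cR\subset\cR(M)$.
\bigskip

If two terms of a short exact sequence lie in $\fN_\cR$, so does the third. We say that $M$ has \emph{class zero} if $[M]=0$ in $K_0(\La)$. When $G$ is pro-$p$ we have $K_0(\La)=\Z$, and this means that $M$ is torsion. In general, it is shown in the proof of \cite[Prop.~3.4]{CFKSV} that $M$ has class zero if and only if
\begin{equation}\label{class}
\sum_i(-1)^i\operatorname{rank}_O(O^n\otimes_\La P_i)=0\quad\text{for all irreducible Artin }\rho .
\end{equation}
This certainly holds if $\cR(M)$ contains all irreducible Artin representations.

We shall use Whitehead torsion, for which see \cite[\S\S15--17]{Co}. Let $C$ be a bounded acyclic complex of free modules with given finite bases over a ring $R$, the odd and even parts having bases of the same size. Its torsion $\tau(C)\in K_1(R)$ is the class of $d+\kappa:C_{\rm odd}\to C_{\rm even}$, for any contraction $\kappa$. It commutes with ring homomorphisms, and is multiplicative, up to sign, in short exact sequences of based complexes. If $C$ is instead a based complex over a discrete valuation ring, which becomes acyclic over the field of fractions $E$, the theory of elementary divisors gives
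\begin{equation}\label{dvr}
\operatorname{ord}\tau(E\otimes C)=\sum_i(-1)^i\operatorname{length}H_i(C).
\end{equation}

A module of class zero has a finite free resolution $P$ whose odd and even parts have the same rank. By Theorem \ref{t:acyc} the following definition makes sense.

\bigskip
{\bf Definition.} Let $M\in\fN_\cR$ have class zero. A \emph{characteristic element} of $M$ is any $\xi_M\in K_1(\La_\cR)$ which is congruent to $\tau(\La_\cR\otimes_\La P)$ modulo the image of $K_1(\La)$.
\bigskip

Two resolutions are homotopy equivalent over $\La$, so the definition is independent of $P$ and of its bases. By the horseshoe lemma, $\xi_M$ is multiplicative in short exact sequences, modulo the image of $K_1(\La)$. If the constituents of $\rho$ lie in $\cR$, then $\Phi_\rho$ and the determinant give a homomorphism $\Phi'_\rho:K_1(\La_\cR)\to Q_O(\Ga)^\times$. As in \cite{CFKSV}, we define $\xi(\rho)\in L\cup\{\infty\}$ to be the value of $\Phi'_\rho(\xi)$ at $T=0$.

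\begin{thm}\label{t:main}
Let $M$ be a finitely generated $\La(G)$-module of class zero.
\begin{enumerate}
\item[{\rm(i)}] If $\rho$ is semisimple and $\chi(G,\twh(M))$ is finite, then all constituents of $\rho$ lie in $\cR(M)$.
\item[{\rm(ii)}] Let $\cR$ be any non-empty subset of $\cR(M)$. Then $M$ has a characteristic element in $K_1(\La_\cR)$ of the form $[A][B]^{-1}$, with $A$ and $B$ in $\Sigma(\cR(M))$.
\item[{\rm(iii)}] Let $\xi_M\in K_1(\La_\cR)$ be any characteristic element of $M$, and let $\rho$ be any representation whose constituents lie in $\cR$. Then
\[
\Phi'_\rho(\xi_M)\equiv\Ak_O(\twh(M))\bmod\La_O(\Ga)^\times .
\]
If $\chi(G,\twh(M))$ is finite, then \eqref{main} holds.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $\chi(G,\twh(M))$ is finite. By \eqref{hom} and Nakayama's lemma, $P_\rho$ then becomes acyclic after localisation at the prime ideal $(T)$. In particular $V_\rho\otimes_\La P$ is acyclic. If $\rho$ is semisimple, this complex is the direct sum of the corresponding complexes for its constituents, which proves (i).

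For (ii), choose $h$ as in Theorem \ref{t:acyc} for the set $\cR(M)$, and put $\Delta=dh+hd$. With $\kappa=h\Delta^{-1}$ we have $d+\kappa=(d\Delta+h)\Delta^{-1}$. So we may take for $A$ the matrix of $d\Delta+h:P_{\rm odd}\to P_{\rm even}$, and for $B$ the matrix of $\Delta$ on $P_{\rm odd}$. Both are invertible over $\La_{\cR(M)}$, and hence lie in $\Sigma(\cR(M))$.

In (iii), $\Phi'_\rho(\xi_M)$ equals $\tau(V_\rho\otimes_\La P)$ up to a unit of $\La_O(\Ga)$. The first assertion is \eqref{dvr}, applied to the localisations of $P_\rho$ at the primes of height one. If the Euler characteristic is finite, the first paragraph shows that this torsion is a unit at $(T)$, whose value at $T=0$ is the torsion of $L\otimes_O(P_\rho/TP_\rho)$. Now apply \eqref{dvr} to $P_\rho/TP_\rho$, and use $\sharp(O/cO)=|c|_p^{-m_\rho}$.
\end{proof}

The existence of $H$ is no real restriction in Theorem \ref{t:main}. For an arbitrary $G$ one can replace $G$ by $G\times\Zp$ and $M$ by the induced module, which does not alter the Euler characteristics.

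We next compare our definition with that of \cite{CFKSV}.

\begin{thm}\label{t:seq}
Assume that $\cR$ contains all irreducible Artin representations. Then $\La_{S^*}$ is a subring of $\La_\cR$, the category $\fN_\cR$ contains $\MH$, and there is an exact sequence
\begin{equation}\label{seq}
K_1(\La)\to K_1(\La_\cR)\overset{\partial}{\to}K_0(\fN_\cR)\to0 .
\end{equation}
The characteristic elements of a module $M$ in $\fN_\cR$ are the $\xi$ with $\partial\xi=[M]$. For $M$ in $\MH$, they include the images of the characteristic elements of \cite{CFKSV}.
\end{thm}

\begin{proof}
Irreducible Artin representations separate the elements of $\La$, so $\La\to\La_\cR$ is injective. By \cite[Lemma 3.3]{CFKSV} we have $S^*\subset\Sigma(\cR)$, which gives the first two assertions. By \eqref{class}, all modules in $\fN_\cR$ have class zero.

Let $\fN^1$ consist of the modules in $\fN_\cR$ of projective dimension at most $1$. By Theorem \ref{t:acyc}, these are the cokernels of those maps between finitely generated projective modules which become invertible over $\La_\cR$. For an injective universal localisation, Schofield \cite[Theorem 4.12]{Sc} proves the exactness of
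\[
K_1(\La)\to K_1(\La_\cR)\overset{\partial}{\to}K_0(\fN^1)\to K_0(\La),
\]
where $\partial[A]=[\Coker A]$ for $A\in\Sigma(\cR)$. Here the last map is zero.

Take $M$ in $\fN_\cR$, and let $P$ and $h$ be as above. The cokernel of $dh$ on $P_0$ belongs to $\fN^1$ and maps onto $M$. The kernel of this surjection lies in $\fN_\cR$, and has smaller projective dimension than $M$ unless $M\in\fN^1$. So $M$ has a finite resolution by objects of $\fN^1$. As $\fN^1$ is closed under extensions and kernels of surjections, the resolution theorem gives $K_0(\fN^1)=K_0(\fN_\cR)$. This proves \eqref{seq}.

Both $\partial\xi_M$ and $[M]$ are additive in $M$. They agree on $\fN^1$, whose objects have class zero and so are cokernels of matrices in $\Sigma(\cR)$. Hence they always agree. Finally, $K_1(\La_{S^*})$ is generated by classes of matrices over $\La$, and on these the boundary map of \cite{CFKSV} is also given by the cokernel.
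\end{proof}

\section{The largest Ore set.}

In this section $\cR$ is the set of all irreducible representations. Put
\[
\cT=\{f\in\La:\detr f\ne0\text{ for all }\rho\}.
\]
This set is multiplicatively closed and stable under the anti-automorphism $g\mapsto g^{-1}$. It consists of non-zero divisors, because the $\Phi_\rho$ separate the elements of $\La$. If all the $\Phi_\rho$ extend to the localisation at some Ore set, that set lies in $\cT$. Call a module $M$ \emph{negligible} if $V_\rho\otimes_\La M=0$ for all irreducible $\rho$, and hence for all $\rho$. Quotients and twists of negligible modules are negligible.

\begin{thm}\label{t:ore}
The set $\cT$ is an Ore set if and only if $\fg$ is solvable. In that case $\La_\cR=\La_\cT$, and a module belongs to $\fN_\cR$ if and only if it is $\cT$-torsion, if and only if it is negligible. If $\fg$ is not solvable, then $\Phi_1$ does not extend to any subring of $Q(G)$ containing $\La$ over which all matrices in $\Sigma(\cR)$ are invertible.
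\end{thm}

We begin with one lemma for each direction. In the first, elements of order $p$ are allowed.

\begin{lem}\label{l:sub}
If $\fg$ is solvable, every submodule $M'$ of a negligible module $M$ is negligible.
\end{lem}

\begin{proof}
We use induction on $\dim G$. Suppose first that $\fg$ is abelian, and let $U\simeq\Zp^d$ be an open normal subgroup. For a character $\psi$ of $U$, let $\La(U)$ act on $Q_O(\Ga)$ through $u\mapsto\psi(u)\bar u$, and call this module $V_\psi$. Then $V_\psi\otimes_{\La(U)}M=V_{\Ind\psi}\otimes_\La M$, and the restriction of each $V_\rho$ to $\La(U)$ is a successive extension of modules $V_\psi$. So $M$ is negligible exactly when $V_\psi\otimes_{\La(U)}M=0$ for all $\psi$. This says that the support of $M$ over the commutative ring $\La(U)$ avoids certain prime ideals, a condition which passes to $M'$.

Now suppose that $\fg$ is not abelian, and fix an irreducible $\rho$. The last non-zero term of the derived series of $\fg$ lies in $\fr=[\fg,\fg]$. By \eqref{rad}, $G$ therefore has a closed normal subgroup $C\simeq\Zp^r$, with $r\ge1$, inside $H\cap\Ker\rho$. Let $I$ be the kernel of $\La\to\La(G/C)$. We claim that
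\begin{equation}\label{ar}
M'\cap I^kM\subset IM'\quad\text{for some }k.
\end{equation}
We have $\gr_I\La=\bigoplus_j\Sym^j(C)\otimes\La(G/C)$. This ring is finite over its subring $\bigoplus_j\Sym^j(C)\otimes\La(U)$, where $U$ is a uniform open subgroup of $G/C$ acting trivially on $C/C^{p^2}$. Filter the subring by the powers of the maximal ideal $\fm$ of $\La(U)$. Each homogeneous component is complete, and the associated graded ring is a polynomial ring in $r$ central variables over the Noetherian ring $\gr_\fm\La(U)$. Hence graded submodules of finitely generated graded $\gr_I\La$-modules are finitely generated. So the graded submodule of $\gr_IM$ defined by $M'$ is generated by the symbols of finitely many elements $m_l\in M'$, of degrees $j_l$. By completeness, $M'\cap I^kM=\sum_lI^{k-j_l}m_l$ for $k>\max j_l$, and \eqref{ar} follows.

Each $I^jM/I^{j+1}M$ is a quotient of the twist of $M/IM$ by $\Sym^j(C)$, and so is negligible for $G/C$. By induction, so are all its subquotients. Hence $V_\rho\otimes_\La-$ kills every subquotient of $M/I^kM$. By \eqref{ar}, $M'/IM'$ is such a subquotient, and so $V_\rho\otimes_\La M'=V_\rho\otimes_\La M'/IM'=0$.
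\end{proof}

We write $\varepsilon$ for the augmentation map of an Iwasawa algebra.

\begin{lem}\label{l:fox}
If $\fg$ is not solvable, there are a closed uniform subgroup $K$ of $G$ with semisimple Lie algebra, and a matrix $J$ over $\La(K)$ with $r\ge2$ columns, as follows. The rank of $J$ over $Q(K)$ is $r-1$, the rank of $\varepsilon(J)$ is $r$, and the rank of $\rho(J)$ is at least $(r-1)n$ for every representation $\rho$ of $K$ of degree $n$.
\end{lem}

\begin{proof}
Let the Lie algebra of $K$ be a Levi subalgebra of $\fg$, of dimension $r$. Take for $J$ the second map in a free resolution
\[
\cdots\to\La(K)^m\overset{J}{\to}\La(K)^r\to\La(K)\to\Zp\to0 .
\]
As $\Zp$ is torsion, $J$ has rank $r-1$ over the skew field $Q(K)$. By Weyl's theorem all representations of $K$ are semisimple. Hence their first cohomology groups over $L$ vanish, and by duality so do their first homology groups. So the resolution remains exact in degree $1$ after applying $L^n\otimes_{\La(K)}-$. The map from degree $1$ to degree $0$ then has rank at most $n$, and is zero for $\rho=1$.
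\end{proof}

We now prove Theorem \ref{t:ore}. For any $G$, we first show that
\begin{equation}\label{meet}
\text{a left ideal $\fa$ with $\La/\fa$ negligible meets $\cT$.}
\end{equation}
Let $f_1,\dots,f_s$ generate $\fa$. For each irreducible $\rho$, Lemma \ref{l:B} gives $B_\rho\Phi_\rho(\fa)=B_\rho$, so some $\sum x_if_i$ is mapped by $\Phi_\rho$ to a non-zero scalar. Now \eqref{meet} follows from Proposition \ref{p:gen}.

Suppose that $\fg$ is solvable, and take $f\in\cT$ and $x\in\La$. The module $\La/\La f$ is negligible. By Lemma \ref{l:sub} and \eqref{meet}, the annihilator of the class of $x$ meets $\cT$. This is the left Ore condition, and the right one follows by symmetry.

Next suppose only that $\cT$ is an Ore set, so that each $V_\rho$ is a $\La_\cT$-module. By flatness, $\cT$-torsion modules lie in $\fN_\cR$, and modules in $\fN_\cR$ are negligible. If $M$ is negligible but not $\cT$-torsion, then $\La_\cT\otimes_\La M$ has a non-zero cyclic quotient $\La_\cT\otimes_\La\La/\fa$. Then $\La/\fa$ is negligible, which contradicts \eqref{meet}. So the three conditions are equivalent. In particular each matrix in $\Sigma(\cR)$ is surjective, hence invertible, over the Noetherian ring $\La_\cT$. Thus $\La_\cR=\La_\cT\subset Q(G)$.

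It remains to prove the last assertion, which also shows that $\cT$ is not an Ore set when $\fg$ is not solvable. Take $K$ and $J$ as in Lemma \ref{l:fox}. Since $K$ has finite abelianisation, it lies in $H$, and $\Phi_\rho(J)=\rho(J)$. For irreducible $\rho$, the bound on the rank of $\rho(J)$ shows that the row space of $J$ over $B_\rho$ has a direct summand $B_\rho^{r-1}$. So there are matrices $X$ and $Y$ over $B_\rho$ such that $XJY$ is the unit matrix of size $r-1$. Clearing denominators and applying Proposition \ref{p:gen}, we find $X$ and $Y$ over $\La$ such that $D=XJY$ has size $r-1$ and lies in $\Sigma(\cR)$.

Suppose that $D$ is invertible over a subring of $Q(G)$ as in the theorem. The row spaces of $XJ$ and of $J$ over $Q(G)$ are then both free of rank $r-1$. The first lies in the second, so they are equal, as $Q(G)$ is Artinian. Writing $J=WXJ$ and multiplying by $Y$, we obtain $W=JYD^{-1}$, whence $J=JYD^{-1}XJ$. If $\Phi_1$ extended to the subring, $\varepsilon(J)$ would have rank at most $r-1$, a contradiction. \qed

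\bigskip
{\bf Example.} Let $G$ be arbitrary with $H$ infinite, and let $u$ generate a subgroup $\Zp$ of $H$. Apply Proposition \ref{p:gen} to $p+(u-1)x$, whose determinants are non-zero at $x=0$. As $\La^\times$ is open, there is a unit $a$ such that $f=p+(u-1)a$ lies in $\cT$. Then $M=\La/\La f$ belongs to $\fN_\cR$. It has no $p$-torsion, because $f$ is a non-zero divisor modulo $p$, and $H_0(H,M)=\mathbb F_p[[T]]$. So $M$ does not belong to $\MH$.

\section{Twists with finite Euler characteristic.}

In this section and the next, no subgroup $H$ is given. We say that $G$ has \emph{property} (F) if every torsion module $M$ has a twist $\tw_\rho(M)$ with finite $G$-Euler characteristic. The Lie algebra $\fg$ is \emph{split solvable} if it has a chain of ideals with one dimensional quotients. By Lie's theorem, this means that $\fg$ is solvable and that all eigenvalues of all $\ad x$ lie in $\Qp$.

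\begin{thm}\label{t:twist}
The group $G$ has property {\rm(F)} if and only if $\fg$ is split solvable. In that case the twist can always be taken to be by an Artin representation.
\end{thm}

By induction of modules, (F) passes from $G$ to its closed subgroups. By induction of representations, it passes from an open subgroup to $G$. We first treat the split case, using a variant of Lazard's filtrations \cite{La} in which the weights are very small.

\begin{lem}\label{l:inv}
If $\fg$ is split solvable, $G$ has a uniform open subgroup $U$ such that every non-zero $f\in\La(U)$ has $\det\rho(f)\ne0$ for some Artin representation $\rho$ of $U$.
\end{lem}

\begin{proof}
We may assume that $\fg\ne0$. Choose a basis $x_1,\dots,x_d$ of $\fg$ such that $x_1,\dots,x_k$ span an ideal for each $k$. Scale it so that the lattice $\fu$ which it spans satisfies $[\fu,\fu]\subset p^2\fu$, and so that $U=\exp\fu$ is an open subgroup of $G$. Put $g_i=\exp x_i$, $b_i=g_i-1$ and $U_k=\exp(\Zp x_1+\dots+\Zp x_k)$. The subgroups $U_k^{p^m}$ are uniform and normal in $U$. Their elements are uniquely of the form $g_1^{a_1}\cdots g_k^{a_k}$ with $a_i\in p^m\Zp$. As $\Ad(U)$ is trivial modulo $p$, we have
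\begin{equation}\label{comm}
[U,U_k^{p^m}]\subset U_k^{p^{m+1}}.
\end{equation}

Write $f=\sum_\alpha c_\alpha b^\alpha$, where $c_\alpha\in\Zp$ and $b^\alpha=b_1^{\alpha_1}\cdots b_d^{\alpha_d}$. When $c_\alpha\ne0$, put $\alpha_0=\operatorname{ord}_pc_\alpha$. Let $(\beta_0,\dots,\beta_d)$ be the lexicographically smallest of the resulting vectors $(\alpha_0,\dots,\alpha_d)$. Choose integers $1\le m_1<\dots<m_d$, and put
\[
e_k=(p-1)p^{m_k-1},\qquad w_0=1,\qquad w_k=1/e_k,\qquad w(\alpha)=\sum_{k=0}^d\alpha_kw_k .
\]
We let the $m_k$ increase so fast that $w_k>\sum_{j>k}\beta_jw_j$ for $0\le k\le d$. Then there is a $\delta>0$ such that
\begin{equation}\label{lead}
w(\alpha)\ge w(\beta)+\delta\quad\text{whenever $c_\alpha\ne0$ and $\alpha\ne\beta$.}
\end{equation}

Put $U'=\prod_kU_k^{p^{m_k-1}}$ and $U''=\prod_kU_k^{p^{m_k}}$. As the $m_k$ increase, these normal subgroups consist of the elements $g_1^{a_1}\cdots g_d^{a_d}$ with each $a_k$ divisible by $p^{m_k-1}$ and by $p^{m_k}$, respectively. By \eqref{comm}, $U'/U''$ is central in $U/U''$. It is therefore elementary abelian, with basis the elements $g_k^{p^{m_k-1}}$. Let $\psi$ be the character which sends each of these to a fixed primitive $p$-th root of unity $\zeta$, and let $\rho=\Ind_{U'}^U\psi$. Then $\rho(g_k)^{p^{m_k-1}}=\zeta$.

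From now on we work in the local ring $\cA=\rho(\La(U))$, which is free of finite rank over $\Zp$, and omit $\rho$ from the notation. Its subring $\Zp[g_k]$ is the ring of integers of the $p^{m_k}$-th cyclotomic extension of $\Qp$. Hence
\begin{equation}\label{unif}
b_k^{e_k}\in p\,\Zp[g_k]^\times .
\end{equation}
Give $p$ the weight $1$ and $b_k$ the weight $w_k$. Let $\cF^t$ be the $\Zp$-span in $\cA$ of all words in $p,b_1,\dots,b_d$ of weight at least $t$. Then $\cF^0=\cA$ and $\cF^t\cF^{t'}\subset\cF^{t+t'}$. Also $\cF^t$ tends to zero as $t$ tends to infinity, since all the letters lie in the maximal ideal.

The binomial theorem gives $g_k^p-1\in\cF^{2w_k}$. For $i<j$, the commutator of $g_i$ and $g_j$ lies in $U_i^p$ by \eqref{comm}. Hence $b_ib_j-b_jb_i\in\cF^{2w_i}$, and $2w_i>w_i+w_j$. Every word can thus be put in order modulo words of higher weight. The weights lie in $w_d\Z$, and $\Zp$-submodules of $\cA$ are closed. So $\cF^t$ is spanned by the ordered words $p^ab^\alpha$ of weight at least $t$, and \eqref{unif} gives
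\begin{equation}\label{growth}
\cF^t\subset p^{\lceil t\rceil-d}\cA .
\end{equation}

By \eqref{unif}, $b_k$ is invertible in $\cA[1/p]$, and $pb_k^{-1}\in\cF^{1-w_k}$. Put $s=\beta_0+\dots+\beta_d$. Then $p^s(c_\beta b^\beta)^{-1}\in\cF^{s-w(\beta)}$, and so \eqref{lead} gives
\[
(c_\beta b^\beta)^{-1}f=1+p^{-s}y,\qquad y\in\cF^{s+\delta}.
\]
By \eqref{growth}, $(p^{-s}y)^j$ lies in $p^{\lceil j\delta\rceil-d}\cA$, and so tends to zero. Hence $f$ is invertible in $\cA[1/p]$.
\end{proof}

For the converse we use the following consequence of Kirillov's character formula for uniform groups. Let $N$ be uniform with Lie lattice $\fn_0$, and let $\sigma$ be an Artin representation of $N$. Then \emph{the function $y\mapsto\operatorname{tr}\sigma(\exp y)$ on $2\fn_0$ is a linear combination, with non-negative rational coefficients, of characters of finite order of the additive group $2\fn_0$}. This goes back to Howe \cite{Ho}. See \cite[Theorem 2.6]{BS} for odd $p$, and \cite[\S2]{JZ} or \cite[\S2.4]{BS} for $p=2$.

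\begin{lem}\label{l:hyp}
Let $K$ be a uniform group with Lie algebra $\fk$, and let $N$ be a closed uniform normal subgroup with Lie algebra $\fn\ne0$. Assume that no hyperplane of $\fn$ is an ideal of $\fk$. Then there are elements $n_1,\dots,n_r\ne1$ of $N$ with the following property. If $\sigma$ is a non-zero Artin representation of $N$ whose character is invariant under $K$, then some $\sigma(n_i)$ has the eigenvalue $1$.
\end{lem}

\begin{proof}
Let $\lambda$ be a non-zero linear form on $\fn$. By assumption there are $x\in\fk$ and $y\in\fn$ with $\lambda(y)=0$ and $\lambda([x,y])\ne0$. We may scale them so that $\exp x\in K$ and $y\in2\fn_0$. The analytic function $t\mapsto\lambda(\Ad(\exp tx)y)$ on $\Zp$ has a simple zero at $t=0$. By Hensel's lemma it still has a zero in $\Zp$ when $\lambda$ is replaced by any nearby form. The projective space of linear forms on $\fn$ is compact. So there are non-zero $y_1,\dots,y_r\in2\fn_0$ such that, for every $\lambda$, we have $\lambda(\Ad(g)y_i)=0$ for some $i$ and some $g\in K$. Put $n_i=\exp y_i$.

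Each character of finite order of $2\fn_0$ is the composite of a linear form with a fixed character of $\Qp$. The characters which occur in $\operatorname{tr}\sigma(\exp y)$ form a non-empty set which is stable under $K$. Hence one of them is trivial on some $\Zp y_i$. The mean value of $\operatorname{tr}\sigma$ on $\exp(\Zp y_i)$ is then positive, and this mean value is the dimension of the fixed space of $\sigma(n_i)$.
\end{proof}

We now prove Theorem \ref{t:twist}. Suppose first that $\fg$ is split solvable. We may assume that $G$ is the group $U$ of Lemma \ref{l:inv}, so that $\La$ is a domain. It suffices to find, for each torsion module $M$, an element $f\ne0$ such that the groups \eqref{tor} are finite whenever $\det\rho(f)\ne0$. If $M$ has projective dimension at most $1$, it is the cokernel of an injective square matrix $A$. There is then a matrix $A'$ such that $A'A$ is diagonal with non-zero diagonal entries, and we take for $f$ their product. Otherwise there is an exact sequence $0\to M'\to\bigoplus_i\La/\La f_i\to M\to0$ with all $f_i\ne0$, in which $M'$ has smaller projective dimension than $M$. By induction, we can take for $f$ the product of the $f_i$ and of an element which works for $M'$.

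Suppose now that $\fg$ is not split solvable. We shall find a closed uniform subgroup $K$, elements $n_1,\dots,n_r\ne1$ of $K$, and a representation $\pi$ of $K$ over $\Zp$, such that
\begin{equation}\label{eig}
\text{for each $\rho$, some $(\rho\otimes\pi)(n_i)$ has the eigenvalue $1$.}
\end{equation}
Then $M=\bigoplus_i\tw_{\hat\pi}(\La(K)/\La(K)(n_i-1))$ is a torsion module, and by \eqref{tor} the group $H_0(K,\twh(M))$ is infinite for every $\rho$. So (F) fails for $K$, and hence for $G$. It is enough to check \eqref{eig} for irreducible representations $\rho$ of $K$.

If $\fg$ is solvable, choose $x\in\fg$ such that $\ad x$ has an eigenvalue outside $\Qp$. There is then a subspace $V$ of dimension at least $2$ which is stable and irreducible under $\ad x$. Let $\fn$ be the subalgebra generated by $V$, and put $\fk=\Qp x+\fn$. A hyperplane of $\fn$ which is an ideal of $\fk$ would meet $V$ non-trivially, so would contain $V$ and hence $\fn$. Thus Lemma \ref{l:hyp} applies to suitable groups $K$ and $N$ with these Lie algebras. Since $V=[x,V]$, we have $\fn\subset[\fk,\fk]$. By \eqref{rad}, the restriction of $\rho$ to $N$ is Artin. So \eqref{eig} holds with $\pi=1$.

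If $\fg$ is not solvable, let $\fk=\fn$ be a Levi subalgebra. Take $K=N$ so small that it can be identified with an open subgroup of $\mathbf S(\Qp)$, where $\mathbf S$ is the simply connected semisimple group with Lie algebra $\fk$. Lemma \ref{l:hyp} again applies. Let $\pi$ be a $K$-stable lattice in an algebraic representation of $\mathbf S$ over $\Qp$ whose highest weights meet every class of weights modulo the root lattice. Let $W$ be an irreducible $\fk$-submodule of $\rho$ over $\bar\Q_p$, viewed as an algebraic representation of $\mathbf S$. Then $\sigma=\Hom_\fk(W,\rho)$ is an Artin representation of $K$, and $\sigma\otimes W$ embeds in $\rho$. Some $\sigma(n_i)$ has the eigenvalue $1$. On the other hand, $W\otimes\pi$ has a summand whose highest weight lies in the root lattice. So zero is a weight of $W\otimes\pi$, and every element of $\mathbf S$ has the eigenvalue $1$ on it. This proves \eqref{eig}. \qed

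\section{The total ring of fractions.}

Let $\mathfrak T(G)$ be the category of all torsion modules. The boundary map $\partial:K_1(Q(G))\to K_0(\mathfrak T(G))$ sends a matrix over $\La$ to its cokernel, and its kernel is the image of $K_1(\La)$. The most direct generalisation of the commutative theory would define a characteristic element of $M$ to be any $\xi_M\in K_1(Q(G))$ with $\partial\xi_M=[M]$. If $M$ has class zero, then $\tau(Q(G)\otimes_\La P)$ is such an element (see \cite[\S3]{Ve}). Whatever meaning is given to $\xi_M(\rho)$, formula \eqref{main} for all torsion modules would imply the following property.

\medskip
\noindent(E)\quad\emph{Two torsion modules with finite $G$-Euler characteristics and with the same class in $K_0(\mathfrak T(G))$ have the same Euler characteristic.}
\medskip

\begin{thm}\label{t:nil}
The following are equivalent.
\begin{enumerate}
\item[{\rm(i)}] $G$ has a finite normal subgroup with nilpotent quotient.
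\item[{\rm(ii)}] $G$ has property {\rm(F)}, every torsion module has a characteristic element in $K_1(Q(G))$, and there are maps $\xi\mapsto\xi(\rho)$ on $K_1(Q(G))$ such that \eqref{main} holds for all torsion $M$ and all $\rho$ with $\chi(G,\twh(M))$ finite.
\item[{\rm(iii)}] $G$ has properties {\rm(E)} and {\rm(F)}.
\end{enumerate}
\end{thm}

We first record the obstructions to (E).

\begin{prop}\label{p:E}
Property {\rm(E)} fails if $\fg$ is not solvable. It also fails if, for some $g\in G$, the map $\Ad(g)$ has an eigenvalue $\alpha\ne1$ which lies in $\Qp$ or is a root of unity.
\end{prop}

\begin{proof}
Suppose that $\fg$ is not solvable. By induction of modules, (E) passes to closed subgroups, so we may assume that $G$ is the group $K$ of Lemma \ref{l:fox}. Choosing $r$ rows of $J$, we obtain a square matrix $A$ which is singular over $Q(K)$ and has $\det\varepsilon(A)\ne0$. The matrix $A+t$ is invertible over $Q(K)$ for all but at most $r$ scalars $t\in\Zp$. Take such a $t$ close to zero, and add it to the diagonal entries of $A$ one at a time. At some stage we pass from a singular matrix $A_0$, still with $\det\varepsilon(A_0)\ne0$, to an invertible matrix $A_0+tE_{ii}$.

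Choose a non-zero row vector $v$ over $Q(K)$ with $vA_0=0$. Then $v_i\ne0$, so we may assume that $v_i=1$. Put $A_s=A_0+sE_{ii}$. Since $vA_s$ is $s$ times the $i$-th unit vector, elementary row operations give $[A_s]=[s]\,c$ in $K_1(Q(K))$ for all non-zero $s\in\Zp$, with $c$ independent of $s$. Hence $\Coker A_{ps}$ and $\Coker A_s\oplus\La/p\La$ have the same class. For small $s$, their Euler characteristics are $|\det\varepsilon(A_0)|_p^{-1}$ and $p\,|\det\varepsilon(A_0)|_p^{-1}$. So (E) fails.

For the second assertion we find a non-zero divisor $y$ and a unit $u$ in some $\La_O(G)$ such that
\begin{equation}\label{semi}
gyg^{-1}=uy,\qquad\varepsilon(u)\ne1 .
\end{equation}
If $\alpha\in\Qp$, then $\alpha\in\Zp^\times$, and there is a generator $n$ of a subgroup $\Zp$ with $gng^{-1}=n^\alpha$. Take $y=n-1$ and $u=(n^\alpha-1)/(n-1)$. If $\alpha^k=1$, let $U$ be an open normal uniform subgroup of the centraliser of $g^k$, and let $O$ contain the $k$-th roots of unity. Conjugation by $g$ is a non-trivial automorphism of the domain $\La_O(U)$, of order dividing $k$. Take for $y$ an eigenvector with eigenvalue $u\ne1$.

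Now let $c=1+p^j$ with $j\ge2$, and put $f=g-c$ and $f'=u^{-1}g-c$. The element $f$ is invertible in the group algebra over $L$ of each finite quotient of $G$, so it is a non-zero divisor. By \eqref{semi} we have $yf=f'y$. Hence $f'$ is a non-zero divisor, and the cokernels of $f$ and $f'$ on $\La_O(G)$ have the same class in $K_0(\mathfrak T(G))$. Their Euler characteristics are $|1-c|_p^{-[L:\Qp]}$ and $|\varepsilon(u)^{-1}-c|_p^{-[L:\Qp]}$, which are finite and distinct for large $j$.
\end{proof}

We now prove Theorem \ref{t:nil}. Clearly (ii) implies (iii). Assume (iii). By Theorem \ref{t:twist}, $\fg$ is split solvable. Let $\alpha$ be an eigenvalue of some $\Ad(g)$. A suitable power $g^k$ is the exponential of a small element of $\fg$, so $\alpha^k\in\Qp$. Proposition \ref{p:E} gives first $\alpha^k=1$ and then $\alpha=1$. Thus $\Ad(G)$ is unipotent. If $\fg\ne0$, Kolchin's theorem provides a fixed vector, and hence a central subgroup $\Zp$ of $G$. The adjoint action of the quotient is again unipotent. By induction on the dimension, some term of the upper central series of $G$ has finite index. By Baer's theorem \cite[14.5.1]{Ro}, some term of the lower central series is then finite. This proves (i).

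Assume (i). Property (F) holds by Theorem \ref{t:twist}. Let $G_0$ be the largest finite normal subgroup of $G$. Its order is prime to $p$, and $N=G/G_0$ is a torsion-free nilpotent pro-$p$ group \cite[\S2.2]{Wa}. Choose a central series $1=N_0\subset\dots\subset N_d=N$ with $N_i/N_{i-1}\simeq\Zp$ generated by $z_i$. We define a homomorphism
\[
\ell_N:Q_O(N)^\times\to\Z^d\times L^\times
\]
by induction on $d$, starting from the identity of $L^\times$. The element $z_1-1$ is central in $\La_O(N)$, and the quotient by it is the domain $\La_O(N/N_1)$. So it defines a discrete valuation on the skew field $Q_O(N)$, with residue skew field $Q_O(N/N_1)$. If $u$ is a unit of the valuation ring, put $\ell_N((z_1-1)^au)=(a,\ell_{N/N_1}(\bar u))$. Through the Dieudonn\'e determinant, $\ell_N$ is defined on $K_1(Q_O(N))$.

Let $C$ be a bounded based complex of free $\La_O(N)$-modules such that $L\otimes C$, formed with the augmentation, is acyclic. We claim that $Q_O(N)\otimes C$ is acyclic, and that
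\begin{equation}\label{ell}
\ell_N(\tau(Q_O(N)\otimes C))=(0,\tau(L\otimes C)).
\end{equation}
By induction, $C$ is acyclic over the residue skew field. By Nakayama's lemma it is acyclic over the valuation ring, so its torsion comes from $K_1$ of this local ring. That group is generated by units, and \eqref{ell} follows from its analogue for $N/N_1$.

For a representation $\rho$, define $\Psi_\rho:\La\to M_n(\La_O(N))$ in the same way as $\Phi_\rho$, with $N$ in place of $\Ga$. Let $M$ be torsion, let $P$ be a finite projective resolution, and put $C=\La_O(N)^n\otimes_\La P$. The only homology of $C$ is $H_0(G_0,\twh(M))$, which is torsion. So the alternating sum of the ranks of the $C_i$ is zero, and $M$ has class zero by \eqref{class}. Taking $M=\La/\La f$ with $f$ a non-zero divisor, we also see that $\Psi_\rho$ extends to $Q(G)$.

For $\xi\in K_1(Q(G))$ write $\ell_N(\Psi_\rho(\xi))=(a,c)$. Define $\xi(\rho)$ to be $c$, $0$ or $\infty$ according as $a$ is zero, positive or negative in the lexicographic order. Now take $P$ free, and suppose that $\chi(G,\twh(M))$ is finite. Then $L\otimes C$ is acyclic. Elements of $K_1(\La)$ have $a=0$ and $c\in O^\times$, so \eqref{ell} shows that $\xi_M(\rho)$ equals $\tau(L\otimes C)$ up to a unit of $O$. Formula \eqref{main} follows from \eqref{dvr}, and (ii) is proved. \qed

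\section{Application to the main conjecture.}

Let $E$ be an elliptic curve over $\Q$ without complex multiplication, with good ordinary reduction at $p\ge5$. Put $F_\infty=\Q(E_{p^\infty})$, $G=G(F_\infty/\Q)$ and $H=G(F_\infty/\Q^{\rm cyc})$. For $F\subset F_\infty$, let $X(E/F)$ be the Pontrjagin dual of the $p^\infty$-Selmer group of $E$ over $F$, and put $X=X(E/F_\infty)$. The main conjecture of \cite{CFKSV} presupposes that $X$ belongs to $\MH$. By \cite[Lemma 5.3]{CFKSV}, this implies Mazur's conjecture for the layers of $F_\infty$, namely:

\medskip
\noindent(M)\quad\emph{$X(E/F^{\rm cyc})$ is torsion over the Iwasawa algebra of $G(F^{\rm cyc}/F)$ for every finite extension $F$ of $\Q$ in $F_\infty$.}
\medskip

Let $\cR$ be the set of irreducible Artin representations of $G$.

\begin{thm}\label{t:sel}
Assume {\rm(M)}. Then $X$ belongs to $\fN_\cR$, and so has a characteristic element $\xi_E\in K_1(\La_\cR)$. For every Artin representation $\rho$ we have $\Phi'_\rho(\xi_E)\in\La_O(\Ga)[1/p]$. Moreover, $\xi_E(\rho)\ne0$ if and only if $\chi(G,\twh(X))$ is finite, and then $\chi(G,\twh(X))=|\xi_E(\rho)|_p^{-m_\rho}$.
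\end{thm}

\begin{proof}
Let $F$ be the fixed field of $\Ker\rho$, and put $H_F=G(F_\infty/F^{\rm cyc})$. We use two facts which are recalled in the proofs of \cite[Lemmas 5.3 and 5.4]{CFKSV}. First, (M) implies that $H_i(H_F,X)=0$ for $i\ge1$ \cite[\S2]{CSS}. Secondly, the kernel of $H_0(H_F,X)\to X(E/F^{\rm cyc})$ is finitely generated over $\Zp$ \cite{CH}, so that $H_0(H_F,X)$ is torsion. By the Hochschild--Serre spectral sequence, $H_0(H,\twh(X))$ is $\La_O(\Ga)$-torsion, and the higher homology groups are killed by $[H:H_F]$.

Hence $X\in\fN_\cR$. By Theorem \ref{t:main}, $\Phi'_\rho(\xi_E)$ is a characteristic power series of $H_0(H,\twh(X))$ times an element of $L^\times$. If it does not vanish at $T=0$, then $P_\rho$ is acyclic at $(T)$, and the Euler characteristic is finite by \eqref{hom}. The remaining assertions are contained in Theorem \ref{t:main}.
\end{proof}

Thus the main conjecture makes sense under (M) alone. It asks for an element $\mathcal L_E$ of $K_1(\La_\cR)$ which has the interpolation property of \cite[Conjecture 5.7]{CFKSV} and satisfies $\partial\mathcal L_E=[X]$ in \eqref{seq}. By Theorem \ref{t:seq} this follows from the original conjecture when $X\in\MH$. By Theorem \ref{t:sel} it has the same consequences for the Euler characteristics of the Artin twists of $X$. Since $\fg=\mathfrak{gl}_2$ is not solvable, Theorem \ref{t:ore} shows that no Ore localisation inside $Q(G)$ can take the place of $\La_\cR$ for the whole category $\fN_\cR$.

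\end{document}
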